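\documentclass[runningheads,a4paper]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{stmaryrd}

\newcommand{\Y}{\mathbf{Y}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\bang}{{!}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\gJ}{\mathrel{\mathcal{J}}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\gL}{\mathrel{\mathcal{L}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\Runs}{\mathbf{runs}}
\newcommand{\Col}{\mathit{Col}}

\begin{document}
\mainmatter

\title{The Conway operators of the\\ infinitary relational model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Conway operators of the infinitary relational model}
\institute{}
\maketitle

\begin{abstract}
Grellois and Melli\`es showed that the parity condition defines a Conway fixpoint operator
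on their infinitary coloured relational model of linear logic.
We determine all the Conway operators of this model, with no assumption of monotonicity,
continuity or uniformity. With $N$ colours there are exactly $3^N$ of them: for each colour,
one decides whether the infinite branches which it dominates are forbidden, allowed in
countable number, or allowed freely. When the colours form an arbitrary finite monoid,
the exponent $N$ becomes the number of regular $\mathcal J$-classes.
All these operators are iteration operators, and each of them computes, on $\lambda Y$-terms
of any order, the corresponding acceptance condition on the generated tree.
The same method shows that the ordinary relational model has a single Conway operator.

\medskip\noindent\textbf{Keywords:}
Linear logic, relational semantics, Conway operators, iteration theories,
Green's relations, higher-order model-checking.
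\end{abstract}

\section{Introduction}

In a semantics based on continuous functions, the interpretation of recursion is rarely a matter
for discussion: one takes the least fixpoint. Verification requires more freedom, because an infinite
computation may be correct or incorrect according to the property under study.
The infinitary relational model of Grellois and Melli\`es~\cite{gm-fossacs} was designed to offer this freedom.
Its exponential modality is made of countable multisets, whose elements carry colours taken in
$$\Col \quad=\quad \{1,\dots,N\}.$$
The fixpoint of a relation is computed by assembling its elements into run-trees, and by keeping
the run-trees which satisfy the parity condition. The main theorem of~\cite{gm-fossacs} states
that this recipe defines a \emph{Conway operator}: it is natural, dinatural, and satisfies the diagonal property.

This raises the question of how much freedom the model really contains.
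Which other acceptance conditions satisfy the Conway equations? And does a Conway operator have to
come from run-trees at all? The fixpoint equation alone imposes nothing of the kind, since every
relation is a fixpoint of the identity.

We answer both questions completely. It is no harder to let the colours range over a monoid~$M$,
the original model being the case $M=(\Col,\max)$. Our first result (Theorem~\ref{th/representation})
is a bijection
$$\mbox{Conway operators}\quad\longleftrightarrow\quad\mbox{admissible classes of coloured trees}$$
where admissibility means, essentially, that acceptance may be tested piece by piece.
The reason is that the model has enough objects to give a private name to every use of a rule in a computation.
Naturality and dinaturality allow us to introduce these names, and a computation in which
every name is used exactly once is then forced to be a tree. It follows that every Conway operator
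of the model, and the parity operator in particular, is an iteration operator.

Our second result (Theorem~\ref{th/count}) lists the admissible classes when $M$ is finite.
In the case of $\Col$, they correspond to the functions
$$p\quad:\quad \Col\quad\longrightarrow\quad\{\,0,\ \aleph_0,\ \cont\,\},$$
a tree being accepted when, for each colour $c$, it has at most $p(c)$ infinite branches on which
$c$ is the greatest colour seen infinitely often. The model has thus exactly $3^N$ Conway operators.
The parity operator is obtained by taking $0$ on odd colours and $\cont$ on even ones.
Already in the absence of colours, there is one more operator besides the inductive and
the coinductive ones, and only one.

Finally, the acceptance condition of an operator applies to the tree of recursive calls, which at higher
types is very different from the tree produced by the program. We prove (Theorem~\ref{th/adequacy})
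that, for every Conway operator and every finite monoid, the semantics nevertheless decides this same
condition on the runs over the tree produced. We also determine the extent to which the denotation
of a term depends on that tree only.

\paragraph*{Related works.}
The model and its inductive, coinductive and parity operators come from~\cite{gm-fossacs};
our Proposition~\ref{prop/conway} is a direct generalization of that construction.
A finitary counterpart is studied in~\cite{gm-mfcs}.
For these three operators, the connection with higher-order model-checking is formulated in~\cite{gm-csl},
by comparison with the type system of Kobayashi and Ong~\cite{kobayashi-ong};
see also \cite{tsukada-ong,mellies-hopa} for parity conditions at higher types.
Our proof of Theorem~\ref{th/adequacy} does not rely on these results, which do not cover
the counting conditions.
Conway and iteration operators originate in the work of Bloom and \'Esik~\cite{bloom-esik,bloom-esik-ccc}.
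The earlier results closest to our classification are uniqueness theorems of domain theory:
Simpson~\cite{simpson} characterizes the least fixpoint operator by dinaturality, and
Simpson and Plotkin~\cite{simpson-plotkin} obtain uniqueness and the iteration identities under
uniformity assumptions.

On the side of automata, conditions which count branches were studied by Beauquier and
Niwi\'nski~\cite{beauquier-niwinski} and by Carayol, Haddad and Serre~\cite{chs}.
Trees with countably many branches, called thin, have an algebraic theory~\cite{bis}, and
Blumensath~\cite{blumensath} investigates the related problem of extending a product from thin trees to all trees.
Our induction on $\mathcal J$-classes follows the pattern of Simon's factorization forests~\cite{simon}
and of Colcombet's version for trees~\cite{colcombet}.
In \S\ref{section/higher-order} we borrow the description of developments by paths with jumps from
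infinitary rewriting~\cite{terese}, and the use of silent steps from continuous normalization~\cite{aehlig}.
The tracking of individual occurrences in infinite non-idempotent derivations, and the fact that such
derivations distinguish unsolvable terms, appear in the work of Vial~\cite{vial-sequence,vial-meaningful}.

\paragraph*{Plan of the paper.}
The model and the Conway equations are presented in \S\ref{section/model}.
We associate an operator to every admissible class in \S\ref{section/admissible}, and show
in \S\ref{section/representation} that there are no others.
The admissible classes over a finite monoid are determined in \S\ref{section/count}.
We turn to higher-order recursion in \S\ref{section/higher-order}, before concluding in \S\ref{section/conclusion}.

\section{The coloured relational model and its fixpoint operators}
\label{section/model}

Throughout, ``countable'' includes ``finite''. We fix a monoid $M$ of \emph{colours}, with unit $1$ and
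of cardinality at most $\cont$. Given a set $A$, we write $\bang A$ for the set of countable multisets
$[(c_i,a_i)]_{i\in I}$ of elements of $M\times A$. Multisets admit countable sums and are ordered by
comparison of multiplicities. Colours, and functions $\varphi:A\to B$, act on them by
$$c\cdot[(c_i,a_i)]_i=[(c\,c_i,a_i)]_i\qquad\qquad \varphi([(c_i,a_i)]_i)=[(c_i,\varphi(a_i))]_i .$$
The objects of the category $\K_M$ are the sets of cardinality at most $\cont$.
A morphism $f:A\to B$ is a subset of $\bang A\times B$, whose elements we call \emph{rules}.
The identity of $A$ is $\{([(1,a)],a)\mid a\in A\}$, and the composite of $f$ with $g:B\to C$ is
$$g\circ f\ =\ \Big\{\,\Big(\sum_{i\in I}c_i\cdot w_i,\ z\Big)\ \Big|\
([(c_i,b_i)]_{i\in I},z)\in g\mbox{ and }(w_i,b_i)\in f\mbox{ for all }i\,\Big\}.$$
The laws of a category hold because the action of $M$ commutes with sums.
The cartesian product $A\with B$ is the disjoint union. We identify $\bang(A\with B)$ with
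$\bang A\times\bang B$, so that a rule of a morphism $X\with A\to B$ is a triple $(x,w,b)$.
The category is cartesian closed, with $A\Rightarrow B=\bang A\times B$.
A function $\varphi:A\to B$ induces two morphisms
$$\varphi_*=\{([(1,a)],\varphi(a))\mid a\in A\}:A\to B,\qquad
\varphi^*=\{([(1,\varphi(a))],a)\mid a\in A\}:B\to A.$$

When $M$ is trivial, $\K_M$ is the Kleisli category of the infinitary exponential of~\cite[\S5]{gm-fossacs}.
When $M=(\Col,\max)$, it is the Kleisli category of the coloured exponential of~\cite[\S7]{gm-fossacs},
whose distributive law relates $[(c,a_i)]_i$ to $(c,[a_i]_i)$.
The Conway operators of a Seely category are those of its Kleisli category~\cite[\S3]{gm-fossacs},
and we work with the latter. We use variables to describe morphisms of a cartesian category, and write
$\Y a.f(x,a)$ for $\Y f$.

\begin{definition}
A \emph{Conway operator} is a family of functions
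$$\Y_{X,A}\ :\ \K_M(X\with A,A)\ \longrightarrow\ \K_M(X,A)$$
satisfying, for all morphisms of suitable types:
\begin{itemize}
\item \textbf{Naturality:} $\Y(f\circ(g\with A))=\Y(f)\circ g$,
\item \textbf{Dinaturality:} $\Y a.f(x,g(x,a))=f(x,\Y b.g(x,f(x,b)))$,
\item \textbf{Diagonal property:} $\Y a.\Y a'.f(x,a,a')=\Y a.f(x,a,a)$.
\end{itemize}
\end{definition}
The \emph{fixpoint equation} $\Y f=f\circ\langle X,\Y f\rangle$ is the case $g(x,a)=a$ of dinaturality.
We will need the following standard consequence of the axioms.

\begin{lemma}\label{lemma/subsystem}
Let $A=B\with C$, and let $f:X\with A\to A$ and $g:X\with B\to B$ satisfy $\pi_B f(x,a)=g(x,\pi_B a)$.
Then $\pi_B\circ\Y f=\Y g$ for every Conway operator.
\end{lemma}
\begin{proof}
Put $k(x,b)=\Y a'.\langle g(x,b),\pi_C f(x,a')\rangle$. The fixpoint equation gives $\pi_B\circ k=g$.
By the diagonal property and naturality, and then by dinaturality,
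$$\Y a.f(x,a)\ =\ \Y a.k(x,\pi_B a)\ =\ k(x,\Y b.g(x,b)).$$
Apply $\pi_B$ and use the fixpoint equation for $g$. \qed
\end{proof}

\section{Admissible acceptance conditions}
\label{section/admissible}

A \emph{tree} is a countable rooted tree $T$, with all its nodes at finite depth, whose edges are coloured
by elements of $M$. We write $r$ for the root, $u\le v$ when $u$ is an ancestor of $v$ or $v$ itself,
and $T_v$ for the subtree $\{z\mid z\ge v\}$. The colour of the edge entering $v$ is written $c(v)$.
For $u\le v$, the product of the colours on the path from $u$ to $v$, in this order, is written $c(u,v)$.
By a \emph{branch} we always mean an infinite path from the root.

A \emph{run-tree} of $f:X\with A\to A$ is a tree whose nodes $v$ carry a label $a_v\in A$ and a multiset
$x_v\in\bang X$, in such a way that
$$\big(\,x_v,\ [(c(z),a_z)\mid z\mbox{ child of }v],\ a_v\,\big)\ \in\ f\qquad\mbox{for every node }v.$$
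Its \emph{value} is the pair $(\sum_v c(r,v)\cdot x_v,\ a_r)$. Every class $\C$ of trees defines a family of functions
$$\Y^{\C}(f)\quad=\quad\{\,\mbox{values of the run-trees of $f$ whose underlying tree is in }\C\,\}.$$
In~\cite{gm-fossacs} the elements of $x_v$ are drawn as additional leaves.
The factor $c(r,v)$, left implicit there, is required by the fixpoint equation.

A \emph{cut} of $T$ is a set $S$ of nodes containing the root. The \emph{piece} at $s\in S$ is the tree
of the nodes whose last ancestor in $S$ is $s$. The \emph{quotient} $T/S$ is the set $S$ with the induced
order, an edge from $s$ to $s'$ having colour $c(s,s')$.

\begin{definition}
A class $\C$ of trees, closed under isomorphism, is \emph{admissible} when
\begin{description}
\item[(A1)] it contains the trees of height at most $1$,
\item[(A2)] for every cut $S$ of a tree $T$, one has $T\in\C$ if and only if $T/S$ and all the pieces are in $\C$.
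\end{description}
\end{definition}

\begin{lemma}\label{lemma/basic}
Let $\C$ be admissible.
\begin{enumerate}
\item $T\in\C$ if and only if $T_v\in\C$ for every child $v$ of the root.
In that case, $T_v\in\C$ for every node $v$.
\item Every tree without branches is in $\C$.
\item If the pieces of a cut $S$ have height at most $1$, then $T\in\C$ if and only if $T/S\in\C$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, cut at the root and at its children. It implies that a tree outside $\C$
has a branch, whence the second item. The third one is immediate. \qed
\end{proof}

\begin{proposition}\label{prop/conway}
If $\C$ is admissible, then $\Y^\C$ is a Conway operator.
\end{proposition}
\begin{proof}
\emph{Naturality.} Given $g:Z\to X$, call \emph{substitute} of $[(c_i,y_i)]_i\in\bang X$ any multiset
$\sum_i c_i\cdot z_i$ with $(z_i,y_i)\in g$. The run-trees of $f\circ(g\with A)$ are obtained from
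those of $f$ by replacing each $x_v$ with a substitute $z_v$. The substitutes of $\sum_v c(r,v)\cdot x_v$
are exactly the resulting multisets $\sum_v c(r,v)\cdot z_v$, and the underlying tree is unchanged.

\emph{Dinaturality.} Given $f:X\with B\to A$ and $g:X\with A\to B$, consider the run-trees $T$ which use a rule
of $f$ at even depths and a rule of $g$ at odd depths. By the definition of composition, the run-trees of
$f(x,g(x,a))$ are their quotients by the set $S$ of nodes of even depth, where $s\in S$ carries the sum of the
$c(s,v)\cdot x_v$ over its piece. This operation preserves values. The left-hand side of the equation thus
consists of the values of those $T$ for which $T/S\in\C$. In the same way, the right-hand side
consists of the values of those $T$ for which $T_v/(T_v\setminus S)\in\C$ for every child $v$ of the root.
By Lemma~\ref{lemma/basic}, both conditions say that $T\in\C$.

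\emph{Diagonal property.} Let $f:X\with A\with A\to A$. In a run-tree $T$ of $f(x,a,a)$, choose at every node
a rule $(x,w,w',b)\in f$ which justifies it, and a corresponding partition of its children into those
counted in $w$ and those counted in $w'$. Let $S$ consist of the root and of all the children of the first kind.
Each piece is a run-tree of $f$ with parameter object $X\with A$, and the values of the pieces are
rules which make $T/S$ a run-tree with the same value as $T$. If $T\in\C$, then (A2) shows that this value is in
$\Y^\C(\Y^\C f)$. Conversely, take a run-tree in $\C$ of $\Y^\C f$, choose for each node a run-tree in $\C$ of $f$
whose value is the rule used at that node, and graft these trees along the occurrences of their parameters in~$A$.
We obtain a pair $(T,S)$ as above, with the same value, and $T\in\C$ by~(A2). \qed
\end{proof}

\section{From Conway operators to acceptance conditions}
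\label{section/representation}

We now suppose given an arbitrary Conway operator $\Y$ on $\K_M$, and look for run-trees behind it.
The \emph{tagged morphism} of a family $(w_j,b_j)_{j\in J}$ of elements of $\bang A\times A$ is
$$\sigma\ =\ \{\,([(1,j)],w_j,b_j)\mid j\in J\,\}\quad:\quad J\with A\ \longrightarrow\ A.$$
Its parameter records the rules which are used. For a countable family of colours $d=(d_j)_{j\in J}$, we write
$[d]$ for the multiset $[(d_j,j)]_{j\in J}$, in which every tag occurs exactly once.

\begin{lemma}\label{lemma/tag}
Let $f:X\with A\to A$. Then $(u,a)\in\Y f$ if and only if there exist a countable family $(x_j,w_j,b_j)_{j\in J}$
of rules of $f$ and colours $(d_j)_{j\in J}$ such that
$$u=\sum_j d_j\cdot x_j\qquad\mbox{and}\qquad([d],a)\in\Y\sigma,$$
where $\sigma$ is the tagged morphism of $(w_j,b_j)_{j\in J}$.
The last condition is invariant under bijective renaming of $J$.
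\end{lemma}
\begin{proof}
Index all the rules of $f$ as $(x_i,w_i,b_i)_{i\in I}$, without repetition. The set $I$ is an object of $\K_M$.
Let $f^\sharp$ be the tagged morphism of $(w_i,b_i)_{i\in I}$, and let $h=\{(x_i,i)\mid i\in I\}:X\to I$.
Then $f=f^\sharp\circ(h\with A)$, so that $\Y f=\Y f^\sharp\circ h$. Hence $(u,a)\in\Y f$ if and only if there are
a countable set $J$, a function $\varphi:J\to I$ and colours $d_j$ such that $u=\sum_j d_j\cdot x_{\varphi(j)}$ and
\begin{equation}\label{eq/tag}
([(d_j,\varphi(j))]_{j\in J},\,a)\ \in\ \Y f^\sharp .
\end{equation}
The tagged morphism of the family selected by $\varphi$ is $\sigma=f^\sharp\circ(\varphi_*\with A)$.
Therefore $\Y\sigma=\Y f^\sharp\circ\varphi_*$, and $([d],a)\in\Y\sigma$ is equivalent to~(\ref{eq/tag}),
which is invariant under renaming. \qed
\end{proof}

To a tree $T$ we associate its \emph{generic morphism}
$$\gamma_T\ =\ \{\,([(1,v)],\,[(c(z),z)\mid z\mbox{ child of }v],\,v)\mid v\in T\,\}\quad:\quad T\with T\to T$$
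and the multiset $u_T=[(c(r,v),v)]_{v\in T}$. The class of trees \emph{accepted by} $\Y$ is
$$\C_\Y\quad=\quad\{\,T\mid (u_T,r)\in\Y\gamma_T\,\}.$$

\begin{lemma}\label{lemma/tree}
Let $J$ be countable, and let $\gamma:J\with J\to J$ be the tagged morphism of a family of the form $(w'_j,j)_{j\in J}$.
If $([d],r)\in\Y\gamma$, then there is a tree $T$ with set of nodes $J$ and root $r$ such that
$\gamma=\gamma_T$ and $[d]=u_T$.
\end{lemma}
\begin{proof}
Consider the multigraph on $J$ with one edge $j\to j'$ of colour $c$ for each occurrence of $(c,j')$ in $w'_j$.
By the fixpoint equation, every $(u,j)\in\Y\gamma$ satisfies
$$u\ =\ [(1,j)]+\sum_{e}c_e\cdot u_e$$
where $e$ ranges over the edges leaving $j$, with colour $c_e$ and target $j_e$, and where $(u_e,j_e)\in\Y\gamma$.
By induction on $n$, the multiset $[d]$ thus contains, with multiplicities, the pair (colour, endpoint)
of every path of length at most $n$ starting from $r$. As each $j$ occurs once in $[d]$, there is at most one path
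from $r$ to $j$, and its colour is $d_j$. So the vertices reachable from $r$, with all their outgoing edges,
form a tree $T$.

We have $\pi_T\gamma(y,z)=\gamma_T(\pi_T y,\pi_T z)$. Lemma~\ref{lemma/subsystem} and naturality give
$\pi_T\circ\Y\gamma=\Y\gamma_T\circ\pi_T$. The pair $([d],r)$ belongs to the left-hand side, and therefore mentions
only tags in $T$. Since it mentions every tag, $T=J$. \qed
\end{proof}

\begin{proposition}\label{prop/representation}
For every morphism $f:X\with A\to A$, one has $\Y f=\Y^{\C_\Y}f$.
\end{proposition}
\begin{proof}
Consider a countable family $(x_j,w_j,b_j)_{j\in J}$ of rules of $f$, and write $b:J\to A$ for the function $j\mapsto b_j$.
The tagged morphism $\sigma$ factors as $b_*\circ\alpha$, where $\alpha:J\with A\to J$ has the rules $([(1,j)],w_j,j)$.
Dinaturality gives
\begin{equation}\label{eq/slide}
\Y\sigma\ =\ b_*\circ\Y\tau
\end{equation}
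where $\tau=\alpha\circ(J\with b_*):J\with J\to J$ is the morphism
$$\tau\ =\ \{\,([(1,j)],w',j)\mid j\in J,\ w'\in\bang J,\ b(w')=w_j\,\}.$$

Suppose that $(u,a)\in\Y f$, and take the family and the colours provided by Lemma~\ref{lemma/tag}.
By~(\ref{eq/slide}), there is $r\in J$ with $b_r=a$ and $([d],r)\in\Y\tau$.
We apply Lemma~\ref{lemma/tag} a second time, to $\tau$. It provides a family of rules $([(1,j_k)],w'_k,j_k)_{k\in K}$
and colours $d'_k$ such that $[(d'_k,j_k)]_{k\in K}=[d]$. Thus $k\mapsto j_k$ is a bijection, and after renaming we may assume
that $K=J$, $j_k=k$ and $d'=d$. The lemma then says that $([d],r)\in\Y\gamma$, where $\gamma$ is the tagged morphism
of $(w'_j,j)_{j\in J}$. Lemma~\ref{lemma/tree} turns $J$ into a tree $T\in\C_\Y$ with $c(r,j)=d_j$.
Since $b(w'_j)=w_j$, the labels $b_j$ and the multisets $x_j$ make it a run-tree of $f$, of value $(u,a)$.

Conversely, take a run-tree of $f$ with underlying tree $T\in\C_\Y$, and consider the family, indexed by $J=T$,
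of the rules used at its nodes. Then $\gamma_T\subseteq\tau$, and Lemma~\ref{lemma/tag} applied to the family
of rules of $\gamma_T$ gives $(u_T,r)\in\Y\tau$. By~(\ref{eq/slide}) we get $(u_T,a_r)\in\Y\sigma$, and by
Lemma~\ref{lemma/tag} again the value of the run-tree is in $\Y f$. \qed
\end{proof}

\begin{theorem}\label{th/representation}
The map $\C\mapsto\Y^\C$ is a bijection from the admissible classes of trees to the Conway operators on $\K_M$.
It preserves and reflects inclusion.
\end{theorem}
\begin{proof}
The run-trees of $\gamma_T$ with root label $r$ are the isomorphic copies of $T$, and their value is $(u_T,r)$.
Hence a class $\C$ closed under isomorphism contains $T$ if and only if $(u_T,r)\in\Y^\C\gamma_T$.
This shows that the map is injective and reflects inclusion; it clearly preserves inclusion.
By Propositions~\ref{prop/conway} and~\ref{prop/representation}, it remains to see that $\C=\C_\Y$ is admissible
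for every Conway operator $\Y$.

If $T'\in\C$ is isomorphic to $T$, then it underlies a run-tree of $\gamma_T$ of value $(u_T,r)$, and $T\in\C$ by
Proposition~\ref{prop/representation}. Condition (A1) follows from two applications of the fixpoint equation.
For (A2), let $S$ be a cut of $T$. Define $g:T\with T\with T\to T$ like $\gamma_T$, except that the children in $S$ are placed
in the second argument and the other children in the third one. Thus $g(y,z,z)=\gamma_T(y,z)$.
Let $h(y,z)=\Y z'.g(y,z,z')$. By Proposition~\ref{prop/representation}, $h$ has a rule with output $s\in S$ if and only if
the piece $P$ at $s$ is in $\C$, and this rule is then necessarily
$$\big(\,[(c(s,v),v)]_{v\in P},\ [(c(s,s'),s')\mid s'\mbox{ child of $s$ in }T/S],\ s\,\big).$$
By the same proposition, $\Y h$ has a rule with output $r$ if and only if all the pieces and $T/S$ are in $\C$,
while $\Y\gamma_T$ has one if and only if $T\in\C$. The diagonal property states that $\Y h=\Y\gamma_T$. \qed
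\end{proof}

Recall from \cite{bloom-esik,simpson-plotkin} that an \emph{iteration operator} is a Conway operator satisfying the
commutative identities
$$\Y\langle f\circ(X\with\rho_1),\dots,f\circ(X\with\rho_n)\rangle\ =\ \Delta\circ\Y(f\circ(X\with\Delta))$$
where $f:X\with A^n\to A$, the $\rho_i:A^n\to A^n$ are tuples of projections, and $\Delta:A\to A^n$ is the diagonal.
In a general cartesian category these identities do not follow from the Conway equations. In our model they do.

\begin{corollary}\label{cor/iteration}
Let $\Y$ be a Conway operator on $\K_M$ and $\varphi:B\to A$ a function. If $f:X\with A\to A$ and $g:X\with B\to B$ satisfy
$\varphi^*\circ f=g\circ(X\with\varphi^*)$, then $\Y g=\varphi^*\circ\Y f$. In particular, $\Y$ is an iteration operator.
\end{corollary}
\begin{proof}
The hypothesis says that $(x,w,\varphi(b))\in f$ if and only if $(x,w',b)\in g$ for some $w'$ with $\varphi(w')=w$.
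So $\varphi$ relabels every run-tree of $g$ with root label $b$ into a run-tree of $f$ with root label $\varphi(b)$,
and every run-tree of the latter kind can be lifted, level by level. Neither the underlying tree nor the $x_v$ change,
and Theorem~\ref{th/representation} applies. The commutative identities follow because $\rho_i\circ\Delta=\Delta$, and because
$\Delta=\varphi^*$ for the codiagonal function $\varphi$. \qed
\end{proof}

\begin{corollary}
The ordinary relational model, with countable sets, finite multisets and no colours, has exactly one Conway operator.
\end{corollary}
\begin{proof}
The operator defined by finite run-trees is a Conway operator~\cite[\S4]{gm-fossacs}. Given any other one,
the proofs of Lemmas~\ref{lemma/tag} and~\ref{lemma/tree} and of the first inclusion of Proposition~\ref{prop/representation}
apply unchanged, with $I$ countable and $J,K$ finite. So every element of $\Y f$ is the value of a finite run-tree.
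The converse follows from the fixpoint equation, by induction on the height. \qed
\end{proof}

\section{The classification over a finite monoid}
\label{section/count}

From now on $M$ is finite. We recall Green's relations: $a\le_{\mathcal J}b$ when $a\in MbM$, with associated equivalence~$\gJ$;
$a\gR b$ when $aM=bM$; and $a\gL b$ when $Ma=Mb$. We use two classical properties of finite monoids~\cite[Chapter~3]{pin}:
\begin{description}
\item[(G1)] if $a\gJ b$, there exists $z$ such that $a\gR z$ and $z\gL b$,
\item[(G2)] $ab\gJ a$ implies $ab\gR a$, and $ab\gJ b$ implies $ab\gL b$.
\end{description}
A $\mathcal J$-class is \emph{regular} when it contains an idempotent.

By Ramsey's theorem, every branch contains nodes $v_0<v_1<\cdots$ such that all the $c(v_i,v_j)$ for $i<j$ are equal to one
element $e$, necessarily idempotent. If $e'$ arises from another such sequence, then each of $e,e'$ is a factor
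of the other. The regular $\mathcal J$-class of $e$ is therefore well defined, and we call it the \emph{type} of the branch.
It can be computed from the colours $c(u,v)$ between the nodes of any infinite subset of the branch.
In $(\Col,\max)$ the $\mathcal J$-classes are the singletons, all regular, and the type of a branch is the greatest colour
which occurs infinitely often on it.

A \emph{budget} is a function $p$ from the regular $\mathcal J$-classes to $\{0,\aleph_0,\cont\}$. We put
$$\C_p\ =\ \{\,T\mid T\mbox{ has at most $p(D)$ branches of type $D$, for every regular }D\,\}.$$
Note that $p(D)=\cont$ imposes no constraint.

\begin{proposition}\label{prop/budget}
The classes $\C_p$ are admissible and pairwise distinct.
\end{proposition}
\begin{proof}
Condition (A1) is clear. Given a cut $S$, a branch of $T$ either meets $S$ infinitely often or remains eventually in one piece.
This gives a type-preserving bijection between the branches of $T$ and the disjoint union of the sets of branches of $T/S$ and
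of the pieces. There are countably many pieces, whence (A2). For an idempotent $e\in D$, the value $p(D)$ is recovered by testing
the infinite unary tree and the full binary tree, with all edges coloured $e$. \qed
\end{proof}

We prove the converse in three steps: one idempotent, one $\mathcal J$-class, and the whole monoid.
We fix an admissible class $\C$, and write $T^e$ for the tree $T$ with all its edges recoloured by $e$.

\begin{lemma}\label{lemma/mono}
For every idempotent $e$, there is $p_e\in\{0,\aleph_0,\cont\}$ such that, for every tree $T$, one has $T^e\in\C$ if and only if
$T$ has at most $p_e$ branches.
\end{lemma}
\begin{proof}
All the trees in this proof are coloured by $e$, a property inherited by pieces and quotients.
Let $L$ be the infinite unary tree. The lemma follows from three observations.

\emph{If some $T\in\C$ has a branch, then $L\in\C$.} Indeed, the branch is a piece of the cut consisting of the root and of
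all the nodes outside the branch.

\emph{If $L\in\C$, then every $T\notin\C$ has $\cont$ branches.} Call $v$ bad when $T_v\notin\C$.
By Lemma~\ref{lemma/basic}, a node is bad if and only if it has a bad child. Suppose that the bad descendants of a bad node $v$
are pairwise comparable. They form then a branch of $T_v$. Cut $T_v$ at $v$ and at the nodes which are outside this branch
but have their parent on it. The pieces are $L$ and trees $T_s\in\C$, and the quotient has height at most $1$.
So $T_v\in\C$, a contradiction. Every bad node has thus two incomparable bad descendants, and the root is bad.

\emph{If some $T\in\C$ has uncountably many branches, then every tree is in $\C$.} Call $v$ large when $T_v$ has uncountably many branches.
Since $T$ is countable, only countably many branches meet a node which is not large. Hence every large node has two incomparable
large descendants, and the full binary tree embeds in $T$ as an ordered set. The map
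$n_1\cdots n_k\mapsto 0^{n_1}1\cdots0^{n_k}1$ embeds the prefix order of $\mathbb N^*$ in that of $\{0,1\}^*$.
So every tree $U$ is isomorphic, as an ordered set, to a subset $S$ of $T$. If $s$ is the least element of $S$, then
$U\cong T_s/S$ belongs to $\C$. \qed
\end{proof}

A tree is \emph{$D$-homogeneous}, for a $\mathcal J$-class $D$, when $c(u,v)\in D$ for all $u<v$.

\begin{lemma}\label{lemma/homogeneous}
If $T$ is $D$-homogeneous and $e\in D$ is idempotent, then $T\in\C$ if and only if $T^e\in\C$.
\end{lemma}
\begin{proof}
We first construct, for every node $v\ne r$, a colour $\beta(v)$ such that
$$e\ \gR\ \beta(v)\qquad\mbox{and}\qquad\beta(v)\ \gL\ c(v).$$
For the children of the root we use (G1). If the parent $u$ of $v$ is not the root, we put $\beta(v)=\beta(u)c(v)$.
From $\beta(u)\gL c(u)$ we get $\beta(v)\gL c(u)c(v)$, and $c(u)c(v)\gL c(v)$ by homogeneity and (G2).
In particular $\beta(v)\in D$, so that $\beta(v)\gR\beta(u)\gR e$ by (G2).

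Since $\beta(v)\gR e$, we have $e\beta(v)=\beta(v)$, and $\beta(v)z=e$ for some $z$. Also $c(v)=y\beta(v)$ for some $y$.
Put $\alpha(v)=c(v)z$. Then
$$\alpha(v)\beta(v)=y\,e\,\beta(v)=c(v)\qquad\mbox{and}\qquad\beta(u)\alpha(v)=\beta(v)z=e,$$
the second equation holding when the parent $u$ of $v$ is not the root.

Let $T'$ be obtained by subdividing the edge entering each $v$ into two edges, coloured $\alpha(v)$ and then $\beta(v)$.
The quotient of $T'$ by the old nodes is $T$. Its quotient by the root and the new nodes is isomorphic to $T^e$, except for the colours of the edges
leaving the root, which do not matter by Lemma~\ref{lemma/basic}(1). Both cuts have pieces of height at most $1$, and we conclude by
Lemma~\ref{lemma/basic}(3). \qed
\end{proof}

We write $\Y^p$ for $\Y^{\C_p}$.

\begin{theorem}\label{th/count}
Let $M$ be a finite monoid with $m$ regular $\mathcal J$-classes. The category $\K_M$ has exactly $3^m$ Conway operators,
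namely the operators $\Y^p$ associated with the budgets. In particular, the infinitary relational model with colours
$\{1,\dots,N\}$ has exactly $3^N$ Conway operators.
\end{theorem}
\begin{proof}
By Theorem~\ref{th/representation} and Proposition~\ref{prop/budget}, it suffices to show that the admissible class $\C$ is
of the form $\C_p$. Choose an idempotent $e$ in each regular class $D$, and put $p(D)=p_e$.
All the branches of a $D$-homogeneous tree have type $D$. So $\C$ and $\C_p$ contain the same $D$-homogeneous trees:
by Lemmas~\ref{lemma/mono} and~\ref{lemma/homogeneous} if $D$ is regular, and because these trees have no branch otherwise.

For an arbitrary tree $T$, let $\mathcal D(T)$ be the set of $\mathcal J$-classes of the colours $c(u,v)$ with $u<v$.
We prove that $T\in\C\iff T\in\C_p$ by induction on the cardinality of $\mathcal D(T)$. If it is empty, $T$ has a single node.
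Otherwise, let $D$ be $\le_{\mathcal J}$-minimal in $\mathcal D(T)$. Define a cut $S$ by induction on the depth:
a node $v\neq r$ is in $S$ when $c(s,v)\in D$, where $s$ is its last proper ancestor in $S$.

For $s<s'$ in $S$, the colour $c(s,s')$ has a factor in $D$, and hence belongs to $D$ by minimality.
So $T/S$ is $D$-homogeneous. Now let $u<v$ be nodes of the piece $P$ at $s$. If $c(u,v)$ were in $D$, then so would be
$c(s,v)=c(s,u)c(u,v)$, again by minimality, and $v$ would be in $S$. Therefore
$\mathcal D(P)\subseteq\mathcal D(T)\setminus\{D\}$. The two classes agree on the quotient and on all the pieces,
and thus on $T$ by (A2). \qed
\end{proof}

\begin{example}
Take $X=\emptyset$ and $A=\{a\}$. For $c\in\Col$, consider the one-rule morphisms
$$f_c=\{([\,],[(c,a)],a)\}\qquad\qquad g_c=\{([\,],[(c,a),(c,a)],a)\}.$$
Then $\Y^p f_c$ is empty exactly when $p(c)=0$, and $\Y^p g_c$ is non-empty exactly when $p(c)=\cont$.
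Consequently, the inductive-coinductive operator of~\cite{gm-fossacs} is the \emph{unique} Conway operator such that
$\Y f_c=\emptyset$ for odd $c$ and $\Y g_c\neq\emptyset$ for even $c$.
For $N=1$, the budgets $0$ and $\cont$ give the inductive and the coinductive operators of the uncoloured model.
The budget $\aleph_0$ gives the third one, which accepts the thin trees: it behaves coinductively on $f_1$ and inductively on $g_1$.
\end{example}

\begin{example}
The count relies on the finiteness of $M$. Over the free monoid $\{0,1\}^*$, let $W$ be a set of infinite words closed under
addition and removal of finite prefixes. The trees whose branches all spell a word of $W$ form an admissible class, by the argument
of Proposition~\ref{prop/budget}, and this class determines $W$. Theorem~\ref{th/representation} then provides
$2^{\cont}$ Conway operators.
\end{example}

\section{Higher-order recursion}
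\label{section/higher-order}

We fix a budget $p$, and call a tree \emph{accepted} when it is in $\C_p$. We interpret the $\lambda Y$-calculus in $\K_M$ using
$\Y^p$. The ground type $o$ is interpreted by an object $Q$ of \emph{states}, so that
$$\sem{\kappa_1\to\cdots\to\kappa_k\to o}\ =\ \bang\sem{\kappa_1}\times\cdots\times\bang\sem{\kappa_k}\times Q.$$
Let $\Sigma$ be a finite set of variables of types $o\to\cdots\to o\to o$, and let $X_\Sigma$ be the product of the interpretations
of their types. Its elements $(a,(w_1,\dots,w_k,q))$, with $a\in\Sigma$ and $w_i\in\bang Q$, are called \emph{transitions}.
A term $t:o$ with free variables in $\Sigma$ has a denotation $\sem t\subseteq\bang X_\Sigma\times Q$.
It also generates a ranked tree $\val t$ over $\Sigma\uplus\{\bot\}$, its B\"ohm tree. As is standard, $\val t$ is the denotation of $t$
in the Scott-continuous model where $o$ is the cpo of such trees, the symbols are the constructors, and $Y$ is the least fixpoint.

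A \emph{run} over $\val t$ is a tree whose nodes carry a position of $\val t$ and a state, the root lying over the root, such that:
\begin{itemize}
\item the children of a node of state $q$ lying over a symbol $a$ of arity $k$ lie over the $k$ children of that position.
The node is said to use the transition $(a,(w_1,\dots,w_k,q))$, where $w_i$ is the multiset of the pairs (colour, state) of its children
in direction $i$;
\item a node lying over $\bot$ has one child, of colour $1$, with the same position and state.
\end{itemize}
Divergence is thus treated as a branch of colour $1$. The \emph{value} of a run is $(u,q)$, where $q$ is the state of the root and
$u$ collects the transitions used by the nodes $v$, each with colour $c(r,v)$. We write $\Runs_p(t)$ for the set of values of the accepted
runs over $\val t$. In order to compare it with $\sem t$, we unfold $t$ into an infinite term and then lower the order of its redexes.

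\paragraph*{Infinite terms and derivations.}
By $\eta$-expansion, which changes neither $\sem t$ nor $\val t$, we may assume that terms are given by the grammar
$$t\ ::=\ x\,P_1\cdots P_k\ \mid\ P\,P_1\cdots P_k\qquad\qquad P\ ::=\ \lambda x_1\dots x_k.\,t\ \mid\ Yx.\,P$$
where the applications $t$ have type $o$. We allow $k=0$, and keep the nullary abstractions and applications as explicit nodes.
An application $P\,P_1\cdots P_k$ is a \emph{redex}. Its order is the order of the type of its head $P$, the order of $o$ being $0$.
A redex of order $0$ is a \emph{delay}.

\emph{Infinite terms} are generated coinductively by the same grammar without $Y$; they include the finite terms without $Y$.
All binders are assumed to use distinct fresh variables. We view such a term as a tree of positions: the child of an abstraction is its body,
and the children of an application are its arguments, preceded by its head in the case of a redex.
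The \emph{unfolding} $(-)^\infty$ of a $\lambda Y$-term commutes with abstraction and application, and sends $Yx.P$ to the solution of the
guarded equation $R=P^\infty[R/x]$. The redexes of an unfolding have bounded order, since their types come from a finite term.

A \emph{derivation} over an infinite term is a tree $\Pi$ whose nodes $v$ carry a position $\pos(v)$ and a label
$\theta(v)=(w_1,\dots,w_k,q)$. The root lies over the root, and the children of $v$ lie over children of $\pos(v)$.
The label belongs to $\sem\kappa$, where $\kappa$ is the type of the abstraction, or of the head of the application, found at $\pos(v)$.
We call $q$ the state of $v$, and we call $v$ an \emph{$x$-node} when it lies over an application with head variable $x$. We require that:
\begin{description}
\item[(D1)] if $v$ lies over an application with arguments $P_1,\dots,P_k$, then
$$w_i=[(c(z),\theta(z))\mid z\mbox{ child of $v$ over }P_i].$$
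If this application is a redex, $v$ has exactly one child over its head, of colour $1$ and label $\theta(v)$;
\item[(D2)] if $v$ lies over $\lambda x_1\dots x_k.\,s$, then it has exactly one child, of colour $1$ and state $q$, and
$$[(c(v,z),\theta(z))\mid z\ge v\mbox{ is an $x_i$-node}]\ \le\ w_i\qquad(1\le i\le k).$$
\end{description}
The derivation is \emph{exact} when all these inequalities are equalities. Its \emph{value} consists of the multiset
$[(c(r,z),(x,\theta(z)))\mid z\mbox{ is an $x$-node, $x$ free}]$, together with the label of the root if the term is an abstraction,
and with the state of the root otherwise.

\begin{lemma}\label{lemma/unfold}
The denotation of a $\lambda Y$-term, in any context, is the set of values of the accepted exact derivations over its unfolding.
\end{lemma}
\begin{proof}
By induction on the term. Condition (D1) spells out evaluation and projection in $\K_M$, and the exact form of (D2) spells out currying.
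Together with Lemma~\ref{lemma/basic}(1), this settles applications and abstractions.

The unfolding of $Yx.P$ is made of copies of $P^\infty$, every occurrence of $x$ in a copy being replaced by a new copy.
Cut an exact derivation at the nodes lying over the roots of the copies. A variable bound in one copy does not occur in the others, so that each
piece is an exact derivation over $P^\infty$. By (D1), each $x$-node $z$ of a piece has exactly one child in the cut, with colour $1$ and label $\theta(z)$.
Hence the quotient is a run-tree whose rules are the values of the pieces, and whose value is that of the whole derivation.
Conversely, such a run-tree and such pieces can be grafted into an exact derivation. By (A2) and the induction hypothesis, the values of
the accepted exact derivations are the values of the accepted run-trees of $\sem P$. \qed
\end{proof}

\paragraph*{Developments.}
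Let $t:o$ be an infinite term. Its \emph{jump graph} is obtained from its tree of positions as follows. For every redex
$(\lambda x_1\dots x_k.s)\,P_1\cdots P_k$, remove the edges from the redex to its arguments, and add an edge, called a \emph{jump},
from each application with head $x_i$ to $P_i$. Every edge goes strictly up in the lexicographic order on positions, and the parent in $t$ of the
target of a jump is an ancestor of its source. Therefore:
\begin{description}
\item[(J)] a path from the root visits each position at most once, and only after all its proper ancestors in $t$.
\end{description}
The \emph{development} $\partial t$ is the infinite term whose positions are the finite paths from the root in the jump graph.
The constructor at a path is copied from its endpoint, with two exceptions. A redex of $t$ becomes a delay, its head becoming a nullary abstraction.
The source of a jump becomes a redex, whose head is reached through the jump. Each remaining bound variable refers to the unique visit of its binder
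given by~(J).

A redex of $\partial t$ is either a delay, or has a head whose type is that of an argument of a redex of $t$. So, if the redexes of $t$ have order at most $n$,
then those of $\partial^n t$ are all delays.

We extend $\val{-}$ to infinite terms with free variables in $\Sigma$, as the supremum over the finite truncations $t_i$ obtained by replacing
the applications beyond depth $i$ with $\bot$. Kleene's formula for least fixpoints gives $\val{t^\infty}=\val t$ for a $\lambda Y$-term. Moreover
$$\val{\partial t}\ =\ \val t .$$
Indeed, $\partial t_i$ is the usual complete $\beta$-development of the finite term $t_i$, up to delays, which denote the identity; and $\partial t$
is the increasing union of the $\partial t_i$, because a finite path visits finitely many positions.

\begin{lemma}\label{lemma/reduction}
If $t$ has an accepted derivation $\Pi$ of value $(u,q)$, then $\partial t$ has an accepted derivation $\Pi'$ of value $(u',q)$ with $u'\le u$.
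If $\Pi$ is exact and has no branch, then $\Pi'$ is exact and $u'=u$.
\end{lemma}
\begin{proof}
\emph{Construction.} Let $\rho$ be a node over a redex $(\lambda x_1\dots x_k.s)\,P_1\cdots P_k$, and let $\ell(\rho)$ be its child over the head.
By (D1) and (D2), we can choose for each $i$ an injection $\iota$ from the $x_i$-nodes $z\ge\ell(\rho)$ to the children of $\rho$ over $P_i$, such that
$$\theta(\iota z)=\theta(z)\qquad\mbox{and}\qquad c(\iota z)=c(\rho,z).$$
For every such $\rho$, remove the edges from $\rho$ to its children other than $\ell(\rho)$, and add edges $z\to\iota z$ of colour $1$.
No node has two incoming edges and the root has none. The nodes reachable from the root thus form a tree $\Pi'$, whose order and colours we write
$\le'$ and $c'$. Its edges lie over edges of the jump graph, which assigns to every node a position in $\partial t$. We claim that
\begin{equation}\label{eq/colours}
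z\in\Pi'\mbox{ and }v\le z\quad\Longrightarrow\quad v\in\Pi',\ \ v\le'z\ \mbox{ and }\ c'(v,z)=c(v,z).
\end{equation}
The proof is by induction on the depth of $z$ in $\Pi'$. The step along an old edge is immediate. Along an edge $z\to\iota z$, a proper ancestor $v$
of $\iota z$ in $\Pi$ satisfies $v\le\rho\le z$. By the induction hypothesis $v\le' z$, and
$$c'(v,\iota z)=c'(v,z)=c(v,\rho)\,c(\rho,z)=c(v,\rho)\,c(\iota z)=c(v,\iota z).$$

Replace the labels of the nodes $\rho$ and $\ell(\rho)$ by their states, and keep the other labels. Then (D1) holds in $\Pi'$, and so does (D2) at
the nodes $\ell(\rho)$. Let $v\in\Pi'$ lie over any other abstraction, binding a variable $y$. By (\ref{eq/colours}) and (J), the $y$-nodes $z\ge'v$ are
exactly the $y$-nodes $z\ge v$ which belong to $\Pi'$, and they satisfy $c'(v,z)=c(v,z)$. Hence (D2) holds at $v$. For the same reason, the value of the derivation
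$\Pi'$ is $(u',q)$ with $u'\le u$.

\emph{Branches.} By (\ref{eq/colours}), the nodes of $\Pi'$ form a subtree $\Pi^\circ$ of $\Pi$ closed under ancestors. We show that
\begin{equation}\label{eq/branches}
\mbox{$\Pi^\circ$ and $\Pi'$ have the same number of branches of each type.}
\end{equation}
By (\ref{eq/colours}) again, a branch of $\Pi^\circ$ is an infinite subset of a unique branch of $\Pi'$, and the two have the same type.
We need to see that every branch $\xi$ of $\Pi'$ contains exactly one branch of $\Pi^\circ$.

An edge of $\Pi'$ which enters a subtree $\Pi_v$ from outside ends at $v$: indeed, if $\iota z>v$, then $z\ge\rho\ge v$.
It follows that $\xi$ never returns to $\Pi_v$ after leaving it. Now the nodes of $\xi$ form an infinite subtree of $\Pi^\circ$, closed under ancestors.
In this subtree, a node which does not lie over a redex has at most one child, since its children in $\Pi$ remain its children in $\Pi'$.
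A node $\rho$ over a redex has the child $\ell(\rho)$ and at most one other, because the other children are reached by edges leaving $\Pi_{\ell(\rho)}$.
When there is such another child, only finitely many nodes of $\xi$ are in $\Pi_{\ell(\rho)}$.
So this subtree has at most one branch, and it has one by K\"onig's lemma. This proves~(\ref{eq/branches}).
As the branches of $\Pi^\circ$ are branches of $\Pi$, the derivation $\Pi'$ is accepted.

Finally, if $\Pi$ is exact, we choose the maps $\iota$ bijective. If $\Pi$ has moreover no branch, a well-founded induction shows that all the nodes of
$\Pi_v$ remain reachable from $v$: at a redex, one reaches all of $\Pi_{\ell(\rho)}$, and from there all the other children of $\rho$.
So $\Pi^\circ=\Pi$, and no occurrence of a variable is lost. \qed
\end{proof}

\begin{lemma}\label{lemma/expansion}
If $\partial t$ has an accepted exact derivation $\Pi'$, then $t$ has an accepted exact derivation with the same value.
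\end{lemma}
\begin{proof}
Write $\le'$ and $c'$ for the order and colours of $\Pi'$, and $\pos(v)$ for the endpoint in $t$ of the path over which $v$ lies.
Put $v\le z$ when $v\le'z$ and $\pos(v)$ is an ancestor of $\pos(z)$ or equal to it, and put $c(v,z)=c'(v,z)$ in that case.
By (J), this defines a tree $\Pi$ over $t$, with the same nodes as $\Pi'$. Its edges are those of $\Pi'$, except that each edge $z\to n$ lying over a jump
is replaced by an edge $\rho\to n$, where $\rho$ is the ancestor of $z$ lying over the corresponding redex of $t$.
By (D1) in $\Pi'$, we have $\theta(n)=\theta(z)$, and the new edge has colour $c'(\rho,n)=c'(\rho,z)=c(\rho,z)$.

Give to $\rho$ and to its child $\ell(\rho)$ over the head the label dictated by (D1), keeping their state.
The map $z\mapsto n$ is a bijection from the $x_i$-nodes $z\ge\ell(\rho)$ to the children of $\rho$ over $P_i$, so that (D2) holds with equality at $\ell(\rho)$.
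The multisets attached to the other binders and to the free variables are the same as in $\Pi'$. Hence $\Pi$ is an exact derivation, with the same value.
The construction of Lemma~\ref{lemma/reduction}, applied with these bijections, gives back $\Pi'$ with $\Pi^\circ=\Pi$.
The proof of (\ref{eq/branches}) did not use acceptance, and it shows that $\Pi$ is accepted. \qed
\end{proof}

For $R\subseteq\bang X_\Sigma\times Q$, we write ${\uparrow}R$ for the set of pairs $(u,q)$ such that $(u',q)\in R$ for some $u'\le u$.

\begin{theorem}\label{th/adequacy}
Let $M$ be a finite monoid, and let $\Y^p$ be any Conway operator on $\K_M$. Every $\lambda Y$-term $t:o$ with free variables in $\Sigma$ satisfies
$$\Runs_p(t)\quad\subseteq\quad\sem t\quad\subseteq\quad{\uparrow}\,\Runs_p(t).$$
If $p=0$, the first inclusion is an equality. If $p\ne0$ and $Q\neq\emptyset$, there are two terms, over a suitable $\Sigma$, which generate the same tree
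and have different denotations.
\end{theorem}
\begin{proof}
Choose $n$ such that all the redexes of $s=\partial^n(t^\infty)$ are delays. Since the variables of $\Sigma$ have order at most $1$, an induction on the depth
shows that all the abstractions of $s$ are nullary. As $\val s=\val t$, the term $s$ is the tree $\val t$ in which finite chains of delays and nullary abstractions
are inserted, and each $\bot$ is replaced by an infinite such chain. Its derivations are all exact. They are the runs over $\val t$, up to the insertion of edges of colour $1$,
which changes neither the value nor the number of branches of each type. So $\Runs_p(t)$ is the set of values of the accepted derivations over $s$.
The first inclusion follows from Lemmas~\ref{lemma/unfold} and~\ref{lemma/expansion}. The second one, and the equality when $p=0$, follow from
Lemmas~\ref{lemma/unfold} and~\ref{lemma/reduction}.

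Suppose that $p$ does not vanish on the class of an idempotent $e$. Over $a:o\to o$ and $b:o$, the terms
$$t_1=(YF.\,\lambda x.\,a\,(F\,x))\,b\qquad\mbox{and}\qquad t_2=Yz.\,a\,z$$
both generate $a(a(\cdots))$. Let $q\in Q$ and $\theta=([(e,q)],q)$. Since $ee=e$, the denotation of $\lambda x.\,a\,(F\,x)$ contains the rule
$([(1,(a,\theta))],[(e,\theta)],\theta)$. The unary run-tree which repeats it is accepted. Hence $\sem{t_1}$ has an element in which $(e,(b,q))$ occurs,
whereas $b$ occurs in no element of $\sem{t_2}$. \qed
\end{proof}

The last argument shows that the instance $YF.\lambda x.\,a\,(F\,x)=\lambda x.Yz.\,a\,z$ of the abstraction identity of Bloom and \'Esik~\cite{bloom-esik-ccc}
fails for every Conway operator other than the inductive one. This identity cannot therefore be added to Corollary~\ref{cor/iteration}.
The discrepancy is invisible to automata. An alternating automaton with colours in $M$ is a set $\delta\subseteq X_\Sigma$ of transitions,
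that is, a morphism from the terminal object to $X_\Sigma$. The composite $\sem t\circ\delta$ is the set of states $q$ such that some $(u,q)\in\sem t$ mentions only
transitions of $\delta$. This property of $u$ is inherited by smaller multisets, and Theorem~\ref{th/adequacy} gives:

\begin{corollary}
A state $q$ belongs to $\sem t\circ\delta$ if and only if the automaton $\delta$ has a run over $\val t$, starting from $q$, with at most $p(D)$ branches
of each type $D$.
\end{corollary}

\section{Conclusion}
\label{section/conclusion}

In the infinitary relational model, the three Conway equations force a fixpoint operator to be an acceptance condition on run-trees,
whatever the monoid of colours. Over a finite monoid they leave three choices for each regular $\mathcal J$-class, and each resulting operator
is adequate for higher-order recursion. By the correspondence of Hasegawa and Hyland~\cite{hasegawa}, Theorem~\ref{th/count} also lists all the traces
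on the cartesian category $\K_M$. Our argument uses multiplicities, as well as infinite sets of tags. It does not apply to the finitary Scott semantics
of~\cite{gm-mfcs}, and we leave open the classification of the Conway operators of that model.

\end{document}
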